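# Short proofs of two formulas for the areal Mahler measure

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lalín, Nair, Ringeling and Roy expressed the areal Mahler measures of $x+y+k$ and $(x+1)(y+1)+kz$ in terms of the classical Mahler measures. We give short proofs of both formulas for all $k$. For the first, we replace circles by disks one variable at a time, which reduces the difference of the two measures to integrals of trigonometric polynomials. For the second, we use polar coordinates centred at $-1$ and one exact derivative. The first argument also gives the areal Mahler measure of $ax+by+c$.

## 1. Introduction

Let $\sigma$ be the uniform probability measure on the unit circle, and let $\mu=dA/\pi$ be the uniform probability measure on the unit disk. The Mahler measure and Pritsker's areal Mahler measure [P] of a nonzero polynomial $P$ in $n$ variables are

$$
\mathrm m(P)=\int\log|P|\,d\sigma^{\otimes n},\qquad
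\mathrm m_{\mathbb D}(P)=\int\log|P|\,d\mu^{\otimes n}.
$$

We prove the two main results of Lalín, Nair, Ringeling and Roy [LNRR, Theorems 1.1 and 1.3].

**Theorem A.** *For $0\le k\le2$,*

$$
\mathrm m_{\mathbb D}(x+y+k)=\mathrm m(x+y+k)-\frac{k\sqrt{4-k^2}\,(10+k^2)+(8-16k^2)\arccos(k/2)}{16\pi}.
$$

*For $k\ge2$, both measures equal $\log k$.*

For the second theorem, put $Q_k=(x+1)(y+1)+kz$ and

$$
F(t)=\frac1{2\pi}\,{}_2F_1\Big(\tfrac12,\tfrac12;1;1-\tfrac{t^2}{16}\Big),\quad
G(t)=\frac1{2\pi}\,{}_2F_1\Big(\tfrac12,-\tfrac12;1;1-\tfrac{t^2}{16}\Big),\quad
c_0(k)=\int_k^4F(t)\,dt .
$$

**Theorem B.** *For $0<k<4$,*

$$
\begin{aligned}
\mathrm m_{\mathbb D}(Q_k)-\frac{k^2+8}{8}\,\mathrm m(Q_k)
={}&\frac9{8k^2}-\frac12-\frac{k^2}8\log k+c_0(k)\Big(\frac12-\frac9{8k^2}+\frac{5k^2}{32}\Big)\\
&+F(k)\Big(-\frac9{8k}-\frac{29k}{64}+\frac{17k^3}{128}\Big)+G(k)\Big(-\frac9{8k}-\frac{49k}{32}\Big).
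\end{aligned}
$$

*For $k\ge4$, the left side equals $\frac9{8k^2}-\frac12-\frac{k^2}8\log k$.*

### Previous proofs

Pritsker [P] evaluated $\mathrm m_{\mathbb D}(x+y+k)$ at $k=0$. Lalín and Roy [LR] evaluated it at $k=1$ and, in terms of ${}_4F_3$ values, at $k=\sqrt2$.

There are two proofs of Theorem A in [LNRR]. The first determines the areal zeta Mahler function from a third-order differential equation. The second and shorter one computes the moments of $|x+y|$ on the bidisk by hypergeometric identities, and recovers the density by Mellin inversion. It then evaluates $\mathrm m_{\mathbb D}$ with a dilogarithm, and compares the result with the Cassaigne–Maillot formula [M] for $\mathrm m$.

The proof of Theorem B in [LNRR] uses Mellin transforms to identify the density of $|(x+1)(y+1)|$ on the bidisk through an inhomogeneous differential equation. After two integrations by parts, it reduces the resulting integrals with a $10\times14$ matrix of relations.

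I know of no other proofs of these theorems. The later work of Tang and Zhang [TZ] applies probabilistic methods to a different family.

### What is new

Theorems A and B are due to [LNRR]. The contribution here is as follows.

* **Theorem A (§2).** We compute the difference of the two measures without evaluating either one. The only input is Jensen's formula. No density, integral transform, hypergeometric function or dilogarithm occurs.
* **Theorem B (§3).** A change of variables takes us directly from the bidisk to the torus, so the density on the bidisk is not needed. The single identity (10) replaces the matrix of relations. Besides Jensen's formula, we use only the series and derivatives of the complete elliptic integrals, which already appear in the statement as $F$ and $G$.
* **General linear polynomials (§4).** The proof of Theorem A extends to $ax+by+c$. Lalín and Roy [LR, §1] asked for such a formula and remarked that it seemed quite difficult to obtain. This section is not needed for Theorems A and B.

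### The one-variable formula

Jensen's formula says that $\int\log|w+rx|\,d\sigma(x)=\log\max(|w|,r)$ for $w\in\mathbb C$ and $r>0$. Taking $r=1$, and then averaging against $2r\,dr$ on $[0,1]$, we get

$$
\int\log|w+x|\,d\sigma(x)=\log^+|w|,\qquad
\int\log|w+x|\,d\mu(x)=\log^+|w|-h(w),\tag{1}
$$

where

$$
h(w)=\tfrac12\max(1-|w|^2,\,0).
$$

The second formula is Pritsker's [P, Theorem 1.1].

Since $\log|P|$ is bounded above on the closed polydisk, Tonelli's theorem lets us integrate it in any order. For our polynomials, (1) shows that the integrals are finite.

## 2. Proof of Theorem A

For $\nu,\lambda\in\{\sigma,\mu\}$, let $M(\nu,\lambda)=\iint\log|x+y+k|\,d\nu(x)\,d\lambda(y)$. We telescope, as in Lindeberg's replacement method. Applying (1) in $x$ to the first bracket and in $y$ to the second gives

$$
\begin{aligned}
\mathrm m(x+y+k)-\mathrm m_{\mathbb D}(x+y+k)
&=\big[M(\sigma,\sigma)-M(\mu,\sigma)\big]+\big[M(\mu,\sigma)-M(\mu,\mu)\big]\\
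&=\int h(y+k)\,d\sigma(y)+\int h(x+k)\,d\mu(x).
\end{aligned}\tag{2}
$$

If $k\ge2$, then $|x+k|\ge1$ on the closed disk. So both integrals vanish, and (1) gives $\mathrm m(x+y+k)=\int\log|x+k|\,d\sigma(x)=\log k$.

Otherwise write $k=2\cos\alpha$ with $0\le\alpha\le\pi/2$.

*The circle.* For $y=-e^{i\theta}$ we have $1-|y+k|^2=k(2\cos\theta-k)$, so only $|\theta|\le\alpha$ contributes. Hence

$$
2\pi\int h(y+k)\,d\sigma(y)=\int_0^\alpha k(2\cos\theta-k)\,d\theta=2k\sin\alpha-k^2\alpha .
$$

*The disk.* Only the lens $|x|\le1$, $|x+k|\le1$ contributes. Write $x+k=\xi+i\sin\theta$. The lens is then given by $|\theta|\le\alpha$ and $k-\cos\theta\le\xi\le\cos\theta$. Hence

$$
\begin{aligned}
2\pi\int h(x+k)\,d\mu(x)
&=2\int_0^\alpha\int_{k-\cos\theta}^{\cos\theta}(\cos^2\theta-\xi^2)\cos\theta\,d\xi\,d\theta\\
&=\int_0^\alpha\Big(\tfrac83\cos^4\theta-2k^2\cos^2\theta+\tfrac23k^3\cos\theta\Big)d\theta\\
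&=(1-k^2)(\alpha+\sin\alpha\cos\alpha)+\tfrac23(\cos^3\alpha+k^3)\sin\alpha\\
&=(1-k^2)\alpha+\tfrac14k(2+k^2)\sin\alpha .
\end{aligned}
$$

So (2) equals

$$
\frac1{2\pi}\Big[(1-2k^2)\alpha+\tfrac14k(10+k^2)\sin\alpha\Big].
$$

Since $\alpha=\arccos(k/2)$ and $\sin\alpha=\frac12\sqrt{4-k^2}$, this is Theorem A. ∎

*Remark.* For $k=1$ and $k=\sqrt2$, the lens integral already occurs in [LR]. The harder part of the computation there is $\int\log^+|x+k|\,d\mu(x)$. The point of (2) is that this integral equals $M(\mu,\sigma)$, which can be integrated in the other order.

## 3. Proof of Theorem B

Fix $k>0$. Put $T=|1+x|\,|1+y|\le 4$ and $\ell(t)=\log(t/k)$.

### Step 1. Integrate in $z$

We begin as in [LNRR]. By (1), the mean of $\log|Q_k|$ over the circle $|z|=1$ is $\log k+\log^+(T/k)$. Its mean over the disk $|z|\le 1$ is

$$
\log k-\frac12+\frac{T^2}{2k^2}+\psi(T),\qquad\text{where}\quad
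\psi(t)=\begin{cases}0,&t\le k,\\ \ell(t)+\dfrac12-\dfrac{t^2}{2k^2},&t\ge k.\end{cases}
$$

Since $\int|1+x|^2\,d\mu=\frac32$, it follows that

$$
\mathrm m(Q_k)=\log k+\iint\log^+(T/k)\,d\sigma\,d\sigma,\qquad
\mathrm m_{\mathbb D}(Q_k)=\log k-\frac12+\frac9{8k^2}+\iint\psi(T)\,d\mu\,d\mu .\tag{3}
$$

For $k\ge4$ both double integrals vanish, which proves that case. From now on $0<k<4$.

### Step 2. Pass from the bidisk to the torus

In the polar coordinates $1+x=re^{i\varphi}$, $|\varphi|\le\pi/2$, also used in [LR], the unit disk is $0\le r\le2\cos\varphi$. Its boundary point in direction $\varphi$ is $x=e^{2i\varphi}$. So $d\mu=r\,dr\,d\varphi/\pi$ and $d\sigma=d\varphi/\pi$, and for every continuous $f$,

$$
\int f(|1+x|)\,d\mu(x)=\int\Big(\int_0^{|1+x|}f(r)\,r\,dr\Big)d\sigma(x).
$$

Apply this in both variables, with $a=|1+x|$ and $b=|1+y|$. The substitution $u=r\rho$ shows that the inner integral depends only on $ab$:

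$$
\int_0^a\!\!\int_0^b\psi(r\rho)\,r\rho\,d\rho\,dr=\int_0^{ab}\psi(u)\,u\int_{u/b}^a\frac{dr}r\,du=\Psi(ab),
\qquad \Psi(t):=\int_0^t\psi(u)\,u\log\frac tu\,du .
$$

Therefore

$$
\iint\psi(T)\,d\mu\,d\mu=\iint\Psi(T)\,d\sigma\,d\sigma.\tag{4}
$$

We have $\Psi(t)=0$ for $t\le k$. For $t\ge k$,

$$
t\Psi'(t)=\int_k^t\psi(u)\,u\,du=\frac{t^2}2\ell(t)-\frac{t^4-k^4}{8k^2},
$$

and so

$$
\Psi(t)=\Big(\frac{t^2}4+\frac{k^2}8\Big)\ell(t)-\frac{t^4}{32k^2}-\frac{t^2}8+\frac{5k^2}{32}.\tag{5}
$$

### Step 3. On the torus, $T$ has density $F$

This fact is known [SZ, proof of Theorem 2]. We include a direct proof.

For $0<t<4$ put $\kappa=\sqrt{1-t^2/16}$, and let

$$
K=\int_0^{\pi/2}(1-\kappa^2\sin^2\theta)^{-1/2}\,d\theta,\qquad
E=\int_0^{\pi/2}(1-\kappa^2\sin^2\theta)^{1/2}\,d\theta .
$$

Expanding in powers of $\kappa^2$ gives $F(t)=K/\pi^2$ and $G(t)=E/\pi^2$ [DLMF, 19.5.1–2].

Under $\sigma$, the variable $a=|1+x|=2\cos\varphi$ has density $2/(\pi\sqrt{4-a^2})$ on $(0,2)$. So the product $T$ of two independent copies has density

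$$
\frac4{\pi^2}\int_{t/2}^2\frac{da}{\sqrt{(4-a^2)(4a^2-t^2)}}=\frac K{\pi^2}=F(t),
$$

by the substitution $a^2=4(1-\kappa^2\sin^2\theta)$. Now (3) and (4) become

$$
\mathrm m(Q_k)=\log k+\int_k^4\ell F\,dt,\tag{6}
$$

$$
\mathrm m_{\mathbb D}(Q_k)=\log k-\frac12+\frac9{8k^2}+\int_k^4\Psi F\,dt.\tag{7}
$$

### Step 4. One exact derivative

Legendre's formulas [DLMF, 19.4.1] are

$$
\frac{dK}{d\kappa}=\frac{E-(1-\kappa^2)K}{\kappa(1-\kappa^2)},\qquad
\frac d{d\kappa}\big(E-(1-\kappa^2)K\big)=\kappa K .
$$

Put $B(t)=t^2F(t)-16G(t)$. Since $d\kappa/dt=-t/(16\kappa)$, these formulas read

$$
t(16-t^2)F'=B,\qquad B'=tF.\tag{8}
$$

We turn (8) into a moment recurrence, a standard device for random-walk densities (compare [BSWZ]). For every real $s$, the product rule and (8) give

$$
\frac d{dt}\Big[t^{s+1}\big(B-(s+1)(16-t^2)F\big)\Big]=t^s\big((s+2)^2t^2-16(s+1)^2\big)F.\tag{9}
$$

The bracket on the left vanishes at $t=4$, because $F(4)=G(4)$. Integrating (9) and dividing by $k^s$ gives

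$$
\int_k^4\Big(\frac tk\Big)^s\big((s+2)^2t^2-16(s+1)^2\big)F\,dt
=\big(16-2k^2+s(16-k^2)\big)\,kF(k)+16\,kG(k).\tag{10}
$$

Take the values of (10) at $s=0$ and $s=2$, and its $s$-derivative at $s=0$. Dividing by $4$, $16$ and $4$ respectively, we get

$$
\begin{aligned}
P_1&=t^2-4, & \int_k^4P_1F\,dt&=\Big(4-\frac{k^2}2\Big)kF(k)+4kG(k),\\
P_2&=\frac{t^4-9t^2}{k^2}, & \int_k^4P_2F\,dt&=\Big(3-\frac{k^2}4\Big)kF(k)+kG(k),\\
P_3&=(t^2-4)\ell+t^2-8,\quad & \int_k^4P_3F\,dt&=\Big(4-\frac{k^2}4\Big)kF(k).
\end{aligned}
$$

In (5), remove the term in $t^2\ell$ with $P_3$, then the term in $t^4$ with $P_2$, and then the term in $t^2$ with $P_1$. The result is

$$
\Psi=\Big(1+\frac{k^2}8\Big)\ell+\Big(\frac12-\frac9{8k^2}+\frac{5k^2}{32}\Big)+\frac{P_3}4-\frac{P_2}{32}-\Big(\frac38+\frac9{32k^2}\Big)P_1 .
$$

Multiply by $F$ and integrate over $[k,4]$. By (6), the first term gives $\frac{k^2+8}8\big(\mathrm m(Q_k)-\log k\big)$. The second gives the $c_0(k)$ term of Theorem B. In the last three terms, the total coefficient of $kF(k)$ is

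$$
\frac14\Big(4-\frac{k^2}4\Big)-\frac1{32}\Big(3-\frac{k^2}4\Big)-\Big(\frac38+\frac9{32k^2}\Big)\Big(4-\frac{k^2}2\Big)
=-\frac9{8k^2}-\frac{29}{64}+\frac{17k^2}{128},
$$

and that of $kG(k)$ is

$$
-\frac1{32}-4\Big(\frac38+\frac9{32k^2}\Big)=-\frac9{8k^2}-\frac{49}{32}.
$$

Substituting into (7) proves Theorem B. ∎

## 4. A by-product: the polynomial $ax+by+c$

By rotation invariance, both measures of $ax+by+c$ depend only on $|a|$, $|b|$ and $|c|$. The case $ab=0$ is covered by (1). So assume $a,b>0$ and $c\ge0$.

**Theorem C.** *Let $\delta=\mathrm m(ax+by+c)-\mathrm m_{\mathbb D}(ax+by+c)$. Suppose that $a,b,c$ are the sides of a nondegenerate triangle of area $S$, with angles $\alpha,\beta$ opposite $a,b$. Then*

$$
\delta=\frac{(5a^2+5b^2+c^2)S+b^2(2a^2-b^2-2c^2)\,\alpha+a^2(2b^2-a^2-2c^2)\,\beta}{4\pi a^2b^2}.
$$

*If $c\ge a+b$, then $\delta=0$. If $b\ge a+c$, then $\delta=(2b^2-a^2-2c^2)/(4b^2)$, and symmetrically if $a\ge b+c$.*

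The Cassaigne–Maillot formula [M] gives $\mathrm m(ax+by+c)$ in closed form, so Theorem C evaluates $\mathrm m_{\mathbb D}(ax+by+c)$ in all cases.

*Proof.* Exactly as in (2),

$$
\delta=\int h\Big(\frac{by+c}a\Big)d\sigma(y)+\int h\Big(\frac{ax+c}b\Big)d\mu(x).\tag{11}
$$

If $c\ge a+b$, both integrands vanish. If $b\ge a+c$, the first vanishes and the second is $(b^2-|ax+c|^2)/(2b^2)$ on the whole disk. This gives the stated value, since $\int|ax+c|^2\,d\mu=c^2+a^2/2$. The case $a\ge b+c$ follows by exchanging $x$ and $y$.

In the triangle case, the first integral in (11) is

$$
\frac1{2\pi a^2}\int_0^\alpha(a^2-b^2-c^2+2bc\cos\theta)\,d\theta=\frac{(a^2-b^2-c^2)\alpha+4S}{2\pi a^2}.
$$

The second is $I/(2\pi a^2b^2)$, where $I$ is the area integral of $b^2-|w|^2$ over the lens $|w|\le b$, $|w-c|\le a$.

Put $p=b\cos\alpha$, $q=a\cos\beta$ and $H=b\sin\alpha=a\sin\beta$, so that $p+q=c$ and $cH=2S$. The law of cosines gives $2cp=b^2+c^2-a^2$ and $2cq=a^2+c^2-b^2$. Hence

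$$
b^2-|w|^2=(a^2-|w-c|^2)+2c\,(p-\operatorname{Re}w).\tag{12}
$$

By (12), the lens is the union of the segments $\{|w|\le b,\ \operatorname{Re}w\ge p\}$ and $\{|w-c|\le a,\ \operatorname{Re}w\le p\}$. Slice them along the lines $\operatorname{Re}w=b\cos\theta$ and $\operatorname{Re}w=c-a\cos\theta$ respectively, and use (12) on the second segment. This gives

$$
\begin{aligned}
I&=\frac{4b^4}3\int_0^\alpha\sin^4\theta\,d\theta+\frac{4a^4}3\int_0^\beta\sin^4\theta\,d\theta+4a^2c\int_0^\beta(a\cos\theta-q)\sin^2\theta\,d\theta\\
&=\frac{b^4}2\alpha+a^2\Big(\frac{a^2}2-2cq\Big)\beta+H\Big(cH^2+2cq^2-\frac{b^2p+a^2q}2\Big)\\
&=\frac12\Big[b^4\alpha+a^2(2b^2-a^2-2c^2)\beta+(5a^2-3b^2+c^2)S\Big].
\end{aligned}
$$

The last line uses $H^2=a^2-q^2$ and the values of $2cp$ and $2cq$. Adding the two integrals in (11) proves the theorem. ∎

## References

[BSWZ] J. M. Borwein, A. Straub, J. Wan and W. Zudilin, *Densities of short uniform random walks*, Canad. J. Math. 64 (2012); arXiv:1103.2995.

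[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 19, Elliptic Integrals.

[LNRR] M. N. Lalín, S. S. Nair, B. Ringeling and S. Roy, *Random walks through the areal Mahler measure: steps in the complex plane*, arXiv:2503.22536. Descriptions and numbering refer to the arXiv version.

[LR] M. N. Lalín and S. Roy, *Evaluations of the areal Mahler measure of multivariable polynomials*, J. Number Theory 254 (2024); arXiv:2306.15727.

[M] V. Maillot, *Géométrie d'Arakelov des variétés toriques et fibrés en droites intégrables*, Mém. Soc. Math. Fr. 80 (2000).

[P] I. E. Pritsker, *An areal analog of Mahler's measure*, Illinois J. Math. 52 (2008), 347–363.

[SZ] A. Straub and W. Zudilin, *Short walk adventures*, arXiv:1801.06002.

[TZ] Q. Tang and S. Zhang, *Integral representations and asymptotics for a family of areal Mahler measures*, arXiv:2608.01951.
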